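\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Lipschitz free boundaries in optimal partial transport]{A short proof of the Lipschitz regularity of the free boundary in the optimal partial transport problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives an elementary proof of a theorem of Chen and Indrei: for a $C^1$ cost whose $x$-gradient stays away from zero and a bounded $c$-convex target, the free boundary in the optimal partial transport problem is locally a Lipschitz graph. The proof compares one active point with one inactive point by the mean value theorem, and it quotes no result from transport theory. It also applies up to the fixed boundary and needs no positive lower bound on the cost.
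\end{abstract}

\maketitle

\section{Introduction}

The data of the optimal partial transport problem are non-negative densities $f=f\chi_\Omega$ and $g=g\chi_\Lambda$ in $L^1(\R^n)$, a cost function $c\geq 0$, and a mass $0<m\leq\min\{\|f\|_{L^1},\|g\|_{L^1}\}$. A \emph{plan} is a non-negative Borel measure $\gamma$ on $\R^n\times\R^n$ of mass $m$ whose left marginal is at most $f$ and whose right marginal is at most $g$. It is \emph{optimal} if no other plan gives a smaller value to
$$\int_{\R^n\times\R^n}c(x,y)\,d\gamma(x,y).$$
Throughout, $\Omega$ is open, $\gamma_m$ is an arbitrary optimal plan, and $f_m$ is its left marginal. The part of $\Omega$ from which mass is taken is called the active region, and its boundary in $\Omega$ is the \emph{free boundary}. The active region has two customary descriptions:
\begin{align*}
U_m&:=\Omega\cap\inte(\spt f_m),\\
W_m&:=\bigcup_{(\bar x,\bar y)\in\spt\gamma_m}\{x\in\Omega: c(x,\bar y)<c(\bar x,\bar y)\}.
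\end{align*}
The first is appropriate when $\Omega\subset\spt f$ (see Remark \ref{support}), and the second for every $f$. We treat both.

Caffarelli and McCann related the active region to sublevel sets of the cost in \cite[Corollary 2.4]{CM}. For the quadratic cost and supports separated by a hyperplane, they showed that the free boundary is a Lipschitz graph, and that it is $C^{1,\alpha}_{loc}$ under convexity assumptions and density bounds. Overlapping supports were studied by Figalli \cite{F} and Indrei \cite{I}, the dependence on $m$ by D\'avila and Kim \cite{DK}, and $C^{2,\alpha}$ regularity by Chen, Liu, and Wang \cite{CLW}. These regularity results concern the quadratic cost. For general $C^1$ costs, Lipschitz regularity is due to Chen and Indrei \cite[Theorem 1.1]{CI}. Our purpose is to give a simpler proof of their theorem, in the following form.

\begin{thm}\label{lip} (Lipschitz regularity)
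Suppose that $c\in C^1(\R^n\times\R^n)$, that $\Lambda$ is bounded and $c$-convex with respect to $\Omega$, and that
\begin{equation}\label{b1}
b_1:=\inf_{\Omega\times\Lambda}|c_x|>0.
\end{equation}
Let $U=W_m$, or let $U=U_m$ and $\Omega\subset\spt f$. Then each $x_0\in\overline{\partial U\cap\Omega}$ is the center of an open ball $B$ such that, in suitable orthonormal coordinates $x=(x',x_n)$,
\begin{equation}\label{sub}
U\cap B=\{x\in\Omega\cap B: x_n<\phi(x')\}
\end{equation}
for a Lipschitz function $\phi:\R^{n-1}\to\R$. In particular, the free boundary $\partial U\cap\Omega$ is locally a Lipschitz graph.
\end{thm}

The theorem in \cite{CI} carries the additional hypothesis $\inf_{\Omega\times\Lambda}c>0$ and is proved at points $x_0\in\Omega$. Its proof, the only one we know of in this generality, has four stages. The active region is identified with $W_m$ by quoting \cite{CM}. The sublevel sets of $c$ are shown to contain nearly flat interior cones. A target point, and with it a cone, is selected at each point of the closed active region, and a common subcone is extracted. Finally, one takes the envelope of the cones with vertices on the free boundary, and an expanding cylinder argument shows that its graph locally contains only free boundary points.

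We work with pairs of points instead. If $x$ is active and $z$ is not, then some target $y$ satisfies $c(x,y)\leq c(z,y)$. The mean value theorem turns this into
$$x_n-L|x'-z'|\leq z_n,$$
and the supremum of the left side over the active points $x$ is the required function $\phi(z')$. No level set, normal vector, or selection of a transport map has to be studied. Moreover, the inequality places every nearby point of $\Omega$ on the correct side of the graph. Thus the last stage above is not needed, nor is any substitute for it, such as a nonsmooth implicit function theorem or the characterization of Lipschitz domains by cones.

Several ingredients are borrowed. The choice of the vertical direction, by separating $c_x(x_0,\Lambda)$ from the origin, is that of \cite{CI}. Envelopes are used to describe the free boundary in \cite[Section 5]{CM} and \cite{CI}, and our formula for $\phi$ is McShane's \cite{M}. Lemma \ref{exchange} is a known optimality condition (cf.\ \cite[Corollary 2.4]{CM} and \cite[Proposition 3.1]{F}), which we prove directly.

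The identification of the active region, with which the proof in \cite{CI} begins, can now be deduced from the theorem. No twist condition is required.

\begin{cor}\label{active} (The active region)
Let $c$ and $\Lambda$ be as in Theorem \ref{lip}. Then $f_m=f\chi_{W_m}$ a.e., and $f_m$ is the same for all optimal plans. If $\Omega\subset\spt f$, then $U_m=W_m$.
\end{cor}

In \S 2 we compare active and inactive points, and in \S 3 we prove Theorem \ref{lip} and Corollary \ref{active}.

\section{Preliminaries}

We identify a density with the measure it defines, so $\spt$ always means the support of a measure. The gradient of $c$ in its first variable is written $c_x=(c_{x'},c_{x_n})$.

\begin{dfn}
We call $\Lambda$ $c$-convex with respect to $\Omega$ when $\{c_x(x,y):y\in\Lambda\}$ is a convex set for every $x\in\Omega$.
\end{dfn}

In this section we only use that $c$ is continuous and $\Lambda$ is bounded. Since $\spt\gamma_m\subset\R^n\times\overline\Lambda$ and $\overline\Lambda$ is compact, the projection of $\spt\gamma_m$ to the first factor is closed. It carries all the mass of $f_m$, so
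\begin{equation}\label{proj}
x\in\spt f_m\quad\Longrightarrow\quad (x,y)\in\spt\gamma_m\ \text{ for some }y\in\overline\Lambda.
\end{equation}

\begin{lem}\label{exchange}
If $(x,y)\in\spt\gamma_m$ and $z\in\spt(f-f_m)$, then $c(x,y)\leq c(z,y)$.
\end{lem}

\begin{proof}
The existence of $z$ gives $m<\|f\|_{L^1}$. Hence, for a large ball $E$, a multiple of $(f\chi_E)\otimes g$ is a compactly supported plan, and so $\gamma_m$ has finite cost.

Suppose $c(z,y)<t<c(x,y)$. Choose balls $X,Y,Z$ centered at $x,y,z$ with $c>t$ on $X\times Y$ and $c<t$ on $Z\times Y$. Normalize the non-zero measures $\gamma_m|_{X\times Y}$ and $(f-f_m)|_Z$ to probability measures $\sigma$ and $\rho$, and let $\tau$ be the right marginal of $\sigma$. For small $\epsilon>0$, the measure
$$\gamma_m-\epsilon\sigma+\epsilon\,\rho\otimes\tau$$
is non-negative, has the same right marginal as $\gamma_m$, and has left marginal at most $f_m+\epsilon\rho\leq f$. It is therefore a plan. It is cheaper than $\gamma_m$ because $\int c\,d(\rho\otimes\tau)<t<\int c\,d\sigma$, a contradiction.
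\end{proof}

\begin{lem}\label{compare}
Let $U$ be as in Theorem \ref{lip}. For all $x\in U$ and $z\in\Omega\setminus U$, there is $y\in\overline\Lambda$ with $c(x,y)\leq c(z,y)$.
\end{lem}

\begin{proof}
If $U=W_m$, then by definition $c(x,\bar y)<c(\bar x,\bar y)\leq c(z,\bar y)$ for some $(\bar x,\bar y)\in\spt\gamma_m$.

If $U=U_m$, then $z$ is a limit of points of $\Omega\setminus\spt f_m$. These points lie in $\spt(f-f_m)$, since $\Omega\subset\spt f=\spt f_m\cup\spt(f-f_m)$. Hence so does $z$, and we conclude by (\ref{proj}) and Lemma \ref{exchange}.
\end{proof}

\section{Regularity theory}

\begin{proof}[\bf Proof of Theorem \ref{lip}]
The compact set $K:=c_x(x_0,\overline\Lambda)$ is convex and has distance at least $b_1$ from the origin. Indeed, for $x_0\in\Omega$ it is the closure of $c_x(x_0,\Lambda)$, and for $x_0\in\partial\Omega$ it is a Hausdorff limit of such closures. Separating $K$ from the origin, we choose coordinates in which $c_{x_n}(x_0,\cdot)>0$ on $\overline\Lambda$. By compactness, $c_{x_n}>0$ on $\overline B\times\overline\Lambda$ for some open ball $B$ centered at $x_0$. Set
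$$L:=\max_{\overline B\times\overline\Lambda}\frac{|c_{x'}|}{c_{x_n}},\qquad D:=\Omega\cap B.$$

Let $x\in D\cap U$ and $z\in D\setminus U$, and take $y$ from Lemma \ref{compare}. The mean value theorem gives $\xi\in[x,z]\subset B$ such that $q:=c_x(\xi,y)$ satisfies
$$0\geq c(x,y)-c(z,y)=q\cdot(x-z)\geq q_n\big(x_n-z_n-L|x'-z'|\big).$$
Since $q_n>0$, we obtain
\begin{equation}\label{key}
x_n-L|x'-z'|\leq z_n\qquad\text{for all }x\in D\cap U,\ z\in D\setminus U.
\end{equation}
Define
$$\phi(w):=\sup_{x\in D\cap U}\big(x_n-L|x'-w|\big),\qquad w\in\R^{n-1}.$$
The sets $D$ and $U$ are open and $D$ meets $\partial U$, so neither $D\cap U$ nor $D\setminus U$ is empty. By (\ref{key}), $\phi$ is finite at some point. As a supremum of $L$-Lipschitz functions, it is then finite everywhere and $L$-Lipschitz.

If $z\in D\setminus U$, then $z_n\geq\phi(z')$ by (\ref{key}). If $x\in D\cap U$, then $x+te_n\in D\cap U$ for small $t>0$, so $x_n<x_n+t\leq\phi(x')$. This proves (\ref{sub}). Since $\phi$ is continuous and $D$ is open, it follows that $\partial U\cap D=\{x\in D:x_n=\phi(x')\}$.
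\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{active}]
By Lemma \ref{exchange}, $W_m$ does not meet $\spt(f-f_m)$, so $f_m=f$ a.e.\ in $W_m$. Next, let $x\in\Omega\cap\spt f_m$ and take $y$ as in (\ref{proj}). By (\ref{b1}), $x-t\,c_x(x,y)\in W_m$ for small $t>0$. Thus $\Omega\cap\spt f_m\subset\overline{W_m}$. Since $\partial W_m\cap\Omega$ is Lebesgue null by Theorem \ref{lip}, we get $f_m=f\chi_{W_m}$ a.e.

The average of two optimal plans is optimal, so its left marginal also equals $0$ or $f$ at almost every point. This forces the left marginals of the two plans to agree.

Finally, if $\Omega\subset\spt f$, the first paragraph gives $W_m\subset U_m\subset\Omega\cap\inte\overline{W_m}$. By (\ref{sub}), no point of $\partial W_m\cap\Omega$ is interior to $\overline{W_m}$, so these three sets coincide.
\end{proof}

\begin{rem}\label{support} (Vanishing densities)
Without the condition $\Omega\subset\spt f$, the set $\partial U_m\cap\Omega$ may contain part of $\partial(\spt f)$, which is prescribed by the data and need not be regular. For example, let $n\geq2$, let $f$ be the indicator of two externally tangent balls compactly contained in $\Omega$, and let $m=\|f\|_{L^1}\leq\|g\|_{L^1}$. Then $\partial U_m$ consists of two tangent spheres. For such densities, \cite[Theorem 1.1]{CI} must be read as a statement about $W_m$, the set used in its proof.

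This is the only obstruction for $U_m$. The proof of Theorem \ref{lip} does not use that $f$ vanishes outside $\Omega$, so it applies with $\Omega\cap\inte(\spt f)$ in place of $\Omega$. Hence $(\partial U_m\cap\Omega)\setminus\partial(\spt f)$ is locally a Lipschitz graph for every $f$.
\end{rem}

\begin{rem} (A pointwise hypothesis)
In the proof of Theorem \ref{lip}, $c$-convexity and (\ref{b1}) serve only to separate $K$ from the origin. Without them, (\ref{sub}) still holds at each $x_0\in\overline{\partial U\cap\Omega}$ for which the convex hull of $c_x(x_0,\overline\Lambda)$ does not contain $0$.
\end{rem}

\end{document}
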